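\documentclass[12pt,oneside]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,tikz-cd}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\renewcommand{\labelenumi}{\textup{(\arabic{enumi})}}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\SP}{\mathbb{S}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\TC}{\mathrm{TC}}
\newcommand{\HH}{\mathrm{HH}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\BGL}{\mathrm{BGL}}
\newcommand{\per}{\mathrm{per}}
\newcommand{\ip}{[\tfrac1p]}
\DeclareMathOperator{\Mod}{Mod}
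\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}

\title{The algebraic K-theory of the K(1)-local sphere\\ via crossed products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Levy's description of the algebraic $K$-theory of the $K(1)$-local sphere. The proof rests on inverting one element of a twisted Laurent polynomial ring. It treats all primes together and determines the first relative $K$-group integrally.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $p$ be a prime. For a connective ring spectrum, the Dundas--Goodwillie--McCarthy theorem expresses algebraic $K$-theory through topological cyclic homology and the $K$-theory of $\pi_0$. Chromatic localizations of the sphere fall outside the scope of that theorem. Levy \cite{Lev22} found a formula of the same kind at height one, using the following ring.

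\begin{definition}
Write $e$ for the connective Adams summand $\ell_p$ if $p$ is odd, and for $ko_2$ if $p=2$, both $p$-completed. Let $\ZZ$ act on the $\EE_\infty$-ring $e$ through the Adams operation $\psi=\Psi^{1+p}$, and put $j_\zeta=e^{h\ZZ}$.
\end{definition}

\begin{mainthm}[Levy]\label{thm:A}
\leavevmode
\begin{enumerate}
\item The map $K(L_1^f\SP_p)\to K(L_{K(1)}\SP)$ is an equivalence.
\item There is a cofibre sequence
\[ K(j_\zeta)\longrightarrow K(L_{K(1)}\SP)\longrightarrow \Sigma K(\FF_p) \]
which gives split short exact sequences on homotopy groups.
\item There is a pullback square
\[
\begin{tikzcd}
K(j_\zeta)\ar[r]\ar[d] & \TC(j_\zeta)\ar[d]\\
K(\ZZ_p)\ar[r] & \TC(\ZZ_p^{h\ZZ}).
\end{tikzcd}
\]
\item Let $F$ be the vertical fibre of this square, and let $d=2p-2$ for odd $p$ and $d=1$ for $p=2$. Then $F\ip=0$, the spectrum $F$ is $d$-connective, and
\[ \pi_dF\cong\pi_d(F/p)\cong\textstyle\bigoplus_0^\infty\FF_p. \]
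\end{enumerate}
\end{mainthm}

This is \cite[Theorem A]{Lev22}, except that at odd primes the statement there gives only $\pi_d(F/p)$. Our purpose is to simplify the proof.

Let $R$ be a connective ring with a $\ZZ$-action. Equivariant $R$-modules are modules over the crossed product $R\rtimes\ZZ$, a ring of twisted Laurent polynomials in a variable $t$. The module $R$ is the cofibre of $1-t$, and its endomorphisms are $R^{h\ZZ}$. So there is a localization sequence
\begin{equation}\label{eq:main}
\Perf(R^{h\ZZ})\longrightarrow\Perf(R\rtimes\ZZ)\longrightarrow\Perf\big((R\rtimes\ZZ)[(1-t)^{-1}]\big).
\end{equation}
The two rings on the right are connective, and their first homotopy groups can be written down together with their multiplication. This yields the following result.

\begin{mainthm}\label{thm:B}
Let $f\colon R\to S$ be an equivariant map of connective $\EE_1$-rings with $\ZZ$-action. Suppose that $f$ is $d$-connective for some $d\geq1$, and let $F_f$ be the fibre of $K(R^{h\ZZ})\to K(S^{h\ZZ})$.
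\begin{enumerate}
\item Every truncating invariant sends $R^{h\ZZ}\to S^{h\ZZ}$ to an equivalence. In particular $F_f$ is also the fibre of $\TC(R^{h\ZZ})\to\TC(S^{h\ZZ})$.
\item The spectrum $F_f$ is $d$-connective.
\item If $f\ip$ is an equivalence, then $F_f\ip=0$.
\item If $f$ is an equivariant map of $\EE_\infty$-rings and the generator $\psi$ of $\ZZ$ acts trivially on $\pi_0R$, then $\pi_dF_f\cong\bigoplus_0^\infty M/(1-\psi)M$, where $M=\pi_d\fib f$.
\end{enumerate}
\end{mainthm}

Parts (1) and (2) are \cite[Theorem B]{Lev22}. Levy derives them from the Land--Tamme theorem on pullbacks \cite{LT19}, and Levy and Sosnilo \cite{LS25} have since generalized (1) widely by means of weight structures. The present proof of Theorem~\ref{thm:A} uses neither theory, and it saves work in three further places.

\begin{itemize}
\item In \cite{Lev22} the first homotopy group of $F$ is found by determining the multiplication of a Land--Tamme $\odot$-ring. This takes the formula of \cite{LT23}, and at odd primes a further comparison of two spectral sequences. Here it is read off from the relation $tm=\psi(m)t$.
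\item The vanishing of $F\ip$ is obtained there by a Postnikov induction showing that relative $\TC$ commutes with inverting $p$. We instead observe that $j_\zeta$ is also the fixed point ring of a connective ring whose higher homotopy groups are $p$-power torsion.
\item The devissage steps there use the theorem of Burklund and Levy on coconnective rings \cite{BL23}, whose proof has to construct a $t$-structure. After the embedding in \eqref{eq:main}, ordinary Postnikov truncation supplies the $t$-structure.
\end{itemize}

Several ideas are taken from earlier work. The plan of resolving $R^{h\ZZ}$ by connective rings is Levy's. So are the two chromatic localization sequences, the choice of type $2$ complex, and the Euler characteristic argument for the splitting. For a trivial action, \eqref{eq:main} is a form of the classical sequence relating nilpotent endomorphisms to Laurent polynomials, which is used in \cite[Section 6]{Lev22} to find generators of $K_1(\SP^{h\ZZ})$. Twisted Laurent extensions of ring spectra are studied in \cite{KK24}, and modules over $R^{h\ZZ}$ are viewed as locally unipotent equivariant modules in \cite{BHLS23}. The localization in \eqref{eq:main} is the derived Cohn localization of \cite{NR04,Dwy06,BCL18}. Our devissage lemma is that of Blumberg and Mandell \cite{BM08} with a support condition added.

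\subsection*{Conventions}

\begin{itemize}
\item Categories are $\infty$-categories, rings are $\EE_1$-rings, and modules are left modules. We write $\Perf(A)$ for the compact objects of $\Mod(A)$ and $\langle M\rangle$ for the thick subcategory generated by $M$. A map is $d$-connective if its fibre is.
\item $K$ is nonconnective $K$-theory and $\TC$ is integral topological cyclic homology. Both are localizing invariants, meaning that they send localization sequences to fibre sequences. For such an invariant $E$ and a ring map $f\colon A\to A'$, we put $E(f)=\fib(E(A)\to E(A'))$.
\item A localizing invariant $E$ is truncating if $E(A)\to E(\pi_0A)$ is an equivalence for all connective $A$. The Dundas--Goodwillie--McCarthy theorem \cite[Theorem 7.0.0.2]{DGM13} is the statement that $\fib(K\to\TC)$ has this property.
\item $L_1^f$ is the finite localization away from the category $\Sp^\omega_{\geq2}$ of $p$-power torsion finite spectra of type at least $2$. It is smashing, and it is Bousfield localization at $\SP\ip\oplus v_1^{-1}\SP/p$ \cite{Mil92}.
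\end{itemize}

\section{Crossed products and devissage}\label{sec:dev}

In this section we construct \eqref{eq:main} and use its first functor to compare $K(j_\zeta)$, $K(L_{K(1)}\SP)$ and $K(L_1^f\SP_p)$. All our localization sequences are instances of the following standard theorem.

\begin{theorem}[{\cite[Theorem 2.1]{Nee92}, \cite[Theorem 7.1.2.1]{Lur17}}]\label{thm:loc}
Let $A$ be a ring and $C\in\Perf(A)$. Call an $A$-module $M$ \emph{local} if $\map_A(C,M)=0$. There is a ring map $A\to B$ such that restriction identifies $\Mod(B)$ with the full subcategory of local modules, and
\[ \langle C\rangle\longrightarrow\Perf(A)\longrightarrow\Perf(B) \]
is a localization sequence. It is natural under base change of the pair $(A,C)$.
\end{theorem}

Thus $A\to B$ is the initial map from $A$ to a local module, and $B\otimes_AM\simeq M$ for every local $M$. If $x\in\pi_0A$ and $C=A/x$ is the cofibre of right multiplication by $x$, we write $B=A[x^{-1}]$. A module is then local exactly when $x$ acts bijectively on its homotopy groups. No centrality or Ore condition is imposed on $x$.

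\begin{construction}
Let $R$ be a ring with $\ZZ$-action, and let $\psi$ denote the generator. The forgetful functor from $R$-modules in $\Sp^{B\ZZ}$ to spectra is conservative, preserves colimits, and is corepresented by $R\otimes\SP[\ZZ]$. By Morita theory \cite[Theorem 7.1.2.1]{Lur17}, equivariant $R$-modules are therefore the modules over a ring $R\rtimes\ZZ$, compatibly with underlying spectra. This ring is natural in $R$, and
\[ \pi_*(R\rtimes\ZZ)=\bigoplus_{n\in\ZZ}(\pi_*R)\,t^n,\qquad tr=\psi(r)t, \]
where $t$ acts on an equivariant module as the generator of $\ZZ$.
\end{construction}

\begin{lemma}\label{lem:seq}
The functor $R\otimes_{R^{h\ZZ}}-$ identifies $\Perf(R^{h\ZZ})$ with $\langle R\rangle\subset\Mod(R\rtimes\ZZ)$, and gives a localization sequence \eqref{eq:main} which is natural in $R$.
\end{lemma}

\begin{proof}
The functor commutes with base change in $R$, and takes $R^{h\ZZ}$ to $R$. The equivariant $R$-linear endomorphisms of $R$ are $R^{h\ZZ}$, so it is fully faithful with image $\langle R\rangle$. Tensoring the equivariant cofibre sequence $\SP[\ZZ]\xrightarrow{1-t}\SP[\ZZ]\to\SP$ with $R$ gives $R\simeq(R\rtimes\ZZ)/(1-t)$. Now apply Theorem~\ref{thm:loc}.
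\end{proof}

The next lemma uses the theorem of the heart: a small stable category with a bounded $t$-structure and noetherian heart has no negative $K$-groups, and its $K$-theory is naturally Quillen's $K$-theory of the heart (\cite{Bar15}, \cite[Theorems 1.2 and 1.3]{AGH19}).

\begin{lemma}\label{lem:dev}
Let $A$ be a connective ring with $\pi_0A$ commutative and noetherian, and let $k=\pi_0A/\mathfrak a$ be a field or a principal ideal domain. Then the restriction functor $\Perf(k)\to\langle k\rangle\subset\Mod(A)$ induces an equivalence $K(k)\simeq K(\langle k\rangle)$.
\end{lemma}

\begin{proof}
The $A$-modules $M$ such that $\bigoplus_n\pi_nM$ is finitely generated over $\pi_0A$ and killed by a power of $\mathfrak a$ form a thick subcategory containing $k$. It equals $\langle k\rangle$, because the Postnikov and $\mathfrak a$-adic filtrations build any such $M$ from finitely generated $k$-modules, which are perfect over $k$. Postnikov truncation thus gives bounded $t$-structures with noetherian hearts on $\Perf(k)$ and $\langle k\rangle$, and restriction is $t$-exact. On hearts it includes the finitely generated modules killed by $\mathfrak a$ into those killed by a power of $\mathfrak a$. This inclusion is a $K$-equivalence by Quillen's devissage \cite[Theorem 4]{Qui73}.
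\end{proof}

\begin{corollary}\label{cor:triv}
Let $k$ be $\ZZ_p$ or $\QQ_p$, with the trivial action. Then both maps $k\to k^{h\ZZ}\to k$ are $K$-equivalences.
\end{corollary}

\begin{proof}
Under Lemma~\ref{lem:seq}, base change along the first map becomes restriction along $k[t^{\pm1}]\to k$, $t\mapsto1$. So Lemma~\ref{lem:dev} applies. The second map is a retraction of the first.
\end{proof}

We need the following classical facts about height one. Let $e^{\per}$ be the periodic version of $e$, so that $e=\tau_{\geq0}e^{\per}$.
\begin{itemize}
\item[(H1)] The homotopy of $e^{\per}\ip$ lies in even degrees and vanishes in degree $2$. On $\pi_{2n}$, the operation $\psi$ is multiplication by $(1+p)^n$.
\item[(H2)] $L_{K(1)}\SP\simeq(e^{\per})^{h\ZZ}$ \cite[Section 4]{Bou79}.
\item[(H3)] The map $L_1^f\SP_p\to L_{K(1)}\SP$ is an equivalence mod $p$. This is the height one telescope conjecture \cite{Mah81,Mil81}.
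\item[(H4)] Let $Y=\SP/p$ for odd $p$ and $Y=\SP/2\otimes\SP/\eta$ for $p=2$. There is a map $\Sigma^{2p-2}Y\to Y$ whose cofibre $V$ has type $2$ and satisfies $e\otimes V\simeq\FF_p$ \cite{Ada66,DM81}. By the thick subcategory theorem \cite{HS98}, $\langle V\rangle=\Sp^\omega_{\geq2}$.
\end{itemize}
Taking fixed points for $\ZZ$ is a finite limit, so it commutes with inverting $p$. Hence (H1) and (H2) give
\begin{equation}\label{eq:rat}
\QQ_p^{h\ZZ}\simeq j_\zeta\ip\simeq(L_{K(1)}\SP)\ip.
\end{equation}

\begin{proposition}\label{prop:L1}
The map $K(L_1^f\SP_p)\to K(L_{K(1)}\SP)$ is an equivalence.
\end{proposition}

\begin{proof}
Compare the sequences $\langle A/p\rangle\to\Perf(A)\to\Perf(A\ip)$ for the two rings. The endomorphism spectrum of $A/p$ is $A/p\otimes(\SP/p)^\vee$, so the functor between the kernels is an equivalence by (H3). By \eqref{eq:rat}, the functor between the quotients is induced by $\QQ_p\to\QQ_p^{h\ZZ}$. It is a $K$-equivalence by Corollary~\ref{cor:triv}.
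\end{proof}

\begin{proposition}\label{prop:cof}
There is a cofibre sequence $K(\FF_p)\xrightarrow{\iota}K(j_\zeta)\to K(L_{K(1)}\SP)$. The map $\iota$ is zero on $\pi_0$, and its composite with $K(j_\zeta)\to K(\ZZ_p)$ is null.
\end{proposition}

\begin{proof}
The cofibre of $j_\zeta\to L_{K(1)}\SP$ is bounded above, so it is $v_1^{-1}\SP/p$-acyclic. It is also $\SP\ip$-acyclic by \eqref{eq:rat}. As the target is $L_1^f$-local, we get $L_1^fj_\zeta\simeq L_{K(1)}\SP$. Theorem~\ref{thm:loc} and (H4) now give a localization sequence
\[ \langle j_\zeta\otimes V\rangle\longrightarrow\Perf(j_\zeta)\longrightarrow\Perf(L_{K(1)}\SP). \]
The embedding of Lemma~\ref{lem:seq} sends $j_\zeta\otimes V$ to the discrete $(e\rtimes\ZZ)$-module
\[ e\otimes V\simeq\ZZ_p[t^{\pm1}]/(p,1-t). \]
So Lemma~\ref{lem:dev} provides a $K$-equivalence $\Perf(\FF_p)\to\langle j_\zeta\otimes V\rangle$ sending $\FF_p$ to $j_\zeta\otimes V$. This gives the cofibre sequence. Since $2p-2$ is even, $\iota(1)=[j_\zeta\otimes V]=0$.

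The composite $\Perf(\FF_p)\to\Perf(j_\zeta)\to\Perf(\ZZ_p)$ is given by a $(\ZZ_p,\FF_p)$-bimodule with underlying spectrum $\ZZ_p\otimes V$. Its Postnikov filtration is finite, and the layers are finite sums of shifts of the bimodule $\FF_p$. By additivity, the induced map on $K$-theory is the transfer $K(\FF_p)\to K(\ZZ_p)$ multiplied by $\sum_n(-1)^n\operatorname{length}H_n(V;\ZZ_p)$. This number is zero, because the contributions of $Y$ and $\Sigma^{2p-1}Y$ cancel.
\end{proof}

\section{Relative K-theory of fixed points}\label{sec:rel}

In this section we prove Theorem~\ref{thm:B}. The main step is to see what inverting an element does to a highly connected map. For a ring $A$ we abbreviate $\pi_0A$ to $A_0$, and tensor products of homotopy groups are underived.

\begin{lemma}\label{lem:inv}
Let $\alpha\colon A\to A'$ be a $d$-connective map of connective rings, with $d\geq1$. Let $x\in A_0$, and let $\beta\colon B\to B'$ be the induced map $A[x^{-1}]\to A'[x^{-1}]$.
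\begin{enumerate}
\item The rings $B$ and $B'$ are connective and $\pi_0\beta$ is an isomorphism. If $A_0$ is commutative, then $B_0$ is its usual localization at $x$.
\item The map $\beta$ is $d$-connective, and the natural map
\[ B_0\otimes_{A_0}\pi_d(\fib\alpha)\otimes_{A_0}B_0\longrightarrow\pi_d(\fib\beta) \]
is an isomorphism.
\item If $\alpha\ip$ is an equivalence, then so is $\beta\ip$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Locality is a condition on homotopy groups, so the $A$-module $\tau_{<0}B$ is local. The map $B\to\tau_{<0}B$ is null on $A$, hence null. Thus $B$ is connective. For a discrete local module $N$ we then have
\[ \Hom_{A_0}(B_0,N)=\pi_0\map_A(B,N)=N. \]
So $A_0\to B_0$ is the initial map to a discrete $A_0$-module on which $x$ acts bijectively. The same holds for $B'$, and $A_0=A'_0$. This proves (1).

(2) Let $\gamma\colon C\to C'$ be any map of connective rings which is an isomorphism on $\pi_0$, and consider the $C'$-bimodule
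\[ J_\gamma=\fib(C'\otimes_CC'\to C'). \]
The multiplication has the section $\gamma\otimes1$, so $J_\gamma\simeq\Sigma(\fib\gamma)\otimes_CC'$ as $C$-bimodules, naturally in $\gamma$. The fibre of $\gamma$ is connective, and $-\otimes_CC'$ preserves the lowest homotopy group of a connective module. Hence $\gamma$ is $d$-connective if and only if $J_\gamma$ is $(d+1)$-connective, and in that case $\pi_d\fib\gamma\cong\pi_{d+1}J_\gamma$.

Since $B'$ is local over both $A$ and $A'$, we have $B\otimes_AB'\simeq B'\simeq B'\otimes_{A'}B'$. The first equivalence gives $B'\otimes_AB'\simeq B'\otimes_BB'$. Therefore
\[ B'\otimes_{A'}J_\alpha\otimes_{A'}B'\simeq\fib(B'\otimes_AB'\to B'\otimes_{A'}B')\simeq J_\beta. \]
It follows that $J_\beta$ is $(d+1)$-connective, and taking $\pi_{d+1}$ gives the formula.

(3) We have $B\ip\simeq A\ip[x^{-1}]$, since the modules over either ring are the $A$-modules on which $p$ and $x$ act invertibly. The same holds for $B'$.
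\end{proof}

The other ingredient goes back to Waldhausen \cite{Wal78}. We include the standard argument, since we need it for ring spectra. For a bimodule $N$ over a discrete ring $\Lambda$, recall that $\HH_0(\Lambda;N)$ is the quotient of $N$ by the subgroup generated by the elements $am-ma$.

\begin{proposition}[Waldhausen]\label{prop:wald}
Let $\alpha\colon A\to A'$ be a $d$-connective map of connective rings, with $d\geq1$. Then $K(\alpha)$ is $(d+1)$-connective, and there is a natural isomorphism $\pi_{d+1}K(\alpha)\cong\HH_0(A_0;\pi_d\fib\alpha)$. If $\alpha\ip$ is an equivalence, then $K(\alpha)\ip=0$.
\end{proposition}

\begin{proof}
We have $\Omega^\infty\tau_{\geq1}K(A)\simeq\BGL(A)^+$, and the groups $K_n(A)$ with $n\leq1$ depend only on $A_0$ (\cite[VI.7]{EKMM97}, \cite[Theorem 9.53]{BGT13}). Consider the maps
\[ u\colon\BGL(A)\to\BGL(A'),\qquad u^+\colon\BGL(A)^+\to\BGL(A')^+, \]
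which have the same relative homology. The fibre $W$ of $u$ is $d$-connected. For $n\geq1$, the group $\pi_{n+1}W$ consists of the finitely supported matrices over $\pi_n\fib\alpha$, and $\GL(A_0)$ acts on it by conjugation.

By the relative Hurewicz theorem, the relative homology vanishes below degree $d+2$, and in that degree it is the group of coinvariants of $\pi_{d+1}W$. The trace identifies these coinvariants with $\HH_0(A_0;\pi_d\fib\alpha)$. Indeed, let $i,j,k$ be distinct. Conjugating $mE_{jk}$ by $1+E_{ij}$ shows that $mE_{ik}$ vanishes in the coinvariants. Conjugating $mE_{ji}$ by $1+aE_{ij}$ then shows that $amE_{ii}=maE_{jj}$ there. So $m\mapsto mE_{11}$ is a well defined inverse to the trace.

The map $u^+$ is an infinite loop map and an isomorphism on $\pi_1$, so $\pi_1$ acts trivially on its relative homotopy groups. The Hurewicz theorem for $u^+$ now gives the first two claims. If $\alpha\ip$ is an equivalence, then $W$ is $\ZZ\ip$-acyclic. So $u$ and $u^+$ are $\ZZ\ip$-homology equivalences. Being a map of simple spaces, $u^+$ is then an isomorphism on $\pi_*\ip$.
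\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Let $\alpha\colon A\to A'$ be the map $R\rtimes\ZZ\to S\rtimes\ZZ$, and let $\beta\colon B\to B'$ be obtained by inverting $x=1-t$. For every localizing invariant $E$, Lemma~\ref{lem:seq} gives a fibre sequence
\[ E(f^{h\ZZ})\longrightarrow E(\alpha)\longrightarrow E(\beta). \]
On underlying spectra $\alpha$ is a sum of copies of $f$. So $\alpha$ is a $d$-connective map of connective rings, and by Lemma~\ref{lem:inv} so is $\beta$. If $E$ is truncating, then $E(\alpha)=E(\beta)=0$, which proves (1). By Proposition~\ref{prop:wald}, $K(\alpha)$ and $K(\beta)$ are $(d+1)$-connective, which proves (2). Part (3) follows from Lemma~\ref{lem:inv}(3) and the last claim of that proposition.

For (4), put $N=\pi_d\fib\alpha=\bigoplus_nMt^n$. By Lemma~\ref{lem:inv}(2) and Proposition~\ref{prop:wald}, $\pi_dF_f$ is the cokernel of
\begin{equation}\label{eq:hh}
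\HH_0(A_0;N)\longrightarrow\HH_0(B_0;B_0\otimes_{A_0}N\otimes_{A_0}B_0).
\end{equation}
The ring $A_0=R_0[t^{\pm1}]$ is commutative, and $B_0=A_0[x^{-1}]$. The source and target of \eqref{eq:hh} are $A_0\otimes_{A_0\otimes A_0}N$ and $B_0\otimes_{A_0\otimes A_0}N$, so the map is localization at $x$. Elements of $R_0$ commute with $N$, while
\[ t\cdot mt^n-mt^n\cdot t=(\psi(m)-m)\,t^{n+1}. \]
Hence the source is $\overline M[t^{\pm1}]$, where $\overline M=M/(1-\psi)M$. Finally $\ZZ[t^{\pm1},x^{-1}]/\ZZ[t^{\pm1}]$ is free abelian on $x^{-1},x^{-2},\dots$, so the cokernel is $\bigoplus_{i\geq1}\overline M\,x^{-i}$.
\end{proof}

\section{The main theorem}

It remains to apply Theorem~\ref{thm:B} to two presentations of $j_\zeta$ as a ring of fixed points.

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Part (1) is Proposition~\ref{prop:L1}.

The truncation $e\to\ZZ_p$ is $d$-connective, and the action on $\ZZ_p$ is trivial. Theorem~\ref{thm:B}(1) and Corollary~\ref{cor:triv} give the pullback square in (3). By Theorem~\ref{thm:B}(2) and (4), $F$ is $d$-connective and $\pi_dF$ is a countably infinite sum of copies of $\pi_de/(1-\psi)$. This group is $\FF_p$. For $p=2$ we have $\pi_1ko_2=\FF_2$, and for odd $p$ the operation $\psi$ acts on $\pi_{2p-2}\ell_p=\ZZ_p$ by $(1+p)^{p-1}\equiv1-p\pmod{p^2}$. It follows also that $\pi_d(F/p)=(\pi_dF)/p=\pi_dF$.

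To show that $F\ip=0$, form the pullback of rings with $\ZZ$-action
\[
\begin{tikzcd}
\tilde e\ar[r]\ar[d] & \SP_p\ip=\QQ_p\ar[d]\\
e\ar[r] & e\ip
\end{tikzcd}
\]
in which the right map is the unit. The homotopy groups of the vertical fibre are the groups $\pi_ne\ip$ with $n>0$, placed in degree $n-1$. By (H1) this fibre is $3$-connective, and $1-\psi$ acts invertibly on it. So $\tilde e$ is connective, $\pi_0\tilde e=\ZZ_p$, and $\tilde e^{h\ZZ}\to j_\zeta$ is an equivalence over $\ZZ_p^{h\ZZ}$. By construction $\tilde e\ip=\QQ_p$. Theorem~\ref{thm:B}(3), applied to $\tilde e\to\ZZ_p$, now gives $F\ip=0$. This completes (4).

For (2) we rotate the cofibre sequence of Proposition~\ref{prop:cof}. The map $K(j_\zeta)\to K(\ZZ_p)$ has fibre $F$, so it becomes an equivalence after inverting $p$. The proposition therefore shows that $\iota\ip$ is null, and also that $\pi_0\iota=0$. For $n\neq0$ the group $T=K_n(\FF_p)$ is finite of order prime to $p$ \cite{Qui72}. Thus for every abelian group $G$, the map $G\to G\ip$ induces isomorphisms on $\Hom(T,-)$ and $\Ext^1(T,-)$. The statement for $\Hom$ shows that $\pi_*\iota=0$, so we have short exact sequences
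\[ 0\longrightarrow K_{n+1}(j_\zeta)\longrightarrow K_{n+1}(L_{K(1)}\SP)\longrightarrow K_n(\FF_p)\longrightarrow0. \]
They split after inverting $p$, so for $n\neq0$ they split by the statement for $\Ext^1$. For $n=0$ the quotient is $\ZZ$, and the sequence splits as well.
\end{proof}

Levy's result on type $2$ spectra \cite[Theorem D]{Lev22} is a consequence, by the deduction given there.

\begin{corollary}
There is a fibre sequence $X\to K(\Sp^\omega_{\geq2})\to K(\FF_p)$, split on homotopy groups, with $X\simeq\fib\big(\TC(\SP_p\to\ZZ_p)\to F\big)$. The spectrum $X$ is $(d-1)$-connective. The group $K_0(\Sp^\omega_{\geq2})$ is $\ZZ\cdot[V]$ for odd $p$, and $\ZZ\cdot[V]\oplus\bigoplus_0^\infty\FF_2$ for $p=2$.
\end{corollary}

\begin{proof}
Map the sequence $\Sp^\omega_{\geq2}\to\Perf(\SP_p)\to\Perf(L_1^f\SP_p)$ to the localization sequence in the proof of Proposition~\ref{prop:cof}. On kernels we get a map $K(\Sp^\omega_{\geq2})\to K(\FF_p)$ sending $[V]$ to $1$. By Theorem~\ref{thm:A}, its fibre is
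\[ X\simeq K(\SP_p\to j_\zeta)\simeq\fib\big(K(\SP_p\to\ZZ_p)\to F\big). \]
By Proposition~\ref{prop:wald}, the spectrum $K(\SP_p\to\ZZ_p)\simeq\TC(\SP_p\to\ZZ_p)$ is $(2p-2)$-connective and vanishes after inverting $p$. So $X$ is $(d-1)$-connective, $X\ip=0$, and $\pi_0X\cong\pi_1F$ if $p=2$. The class $[V]$ gives the splitting in degree $0$. In the other degrees $K_n(\FF_p)$ is finite of order prime to $p$, so it has no nonzero $\Hom$ or $\Ext^1$ into $\pi_*X$.
\end{proof}

\end{document}
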